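\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Ind{\operatorname{Ind}}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof on strength of convergence]
{A short proof of the Archbold--an Huef theorem on strength of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transformation group, $k$-times convergence, lower multiplicity,
Haar measure}

\begin{abstract}
Let $G$ act freely on $X$, where both are second countable and locally
compact. Archbold and an Huef proved that $k$-times convergence in $X/G$ is
detected both by the accumulation of Haar measure along orbits and by a lower
multiplicity in the spectrum of $C_0(X)\times G$. A short proof of their
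theorem is given, in which the two difficult implications come from Bessel's
inequality and Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be a second-countable, locally compact Hausdorff transformation
group in which the action is free. When the action is not proper, a sequence of
orbits may approach a point along several strands which are far apart in $G$;
the standard example, with two strands, is due to Green \cite{Green}. Archbold
and Deicke \cite[Definition~2.2]{AD} introduced a way to count the strands. One
says that $(x_n)_{n\geq1}$ \emph{converges $k$-times in $X/G$ to $z\in X$} when
elements $t_n^{(i)}\in G$ ($n\geq 1$, $1\leq i\leq k$) can be chosen so that,
as $n\to\infty$,
\begin{equation}\label{eq-ktimes}
t_n^{(i)}\cdot x_n\to z\ \text{ for all $i$},\qquad
t_n^{(j)}(t_n^{(i)})^{-1}\to\infty\ \text{ whenever $i<j$}.
\end{equation}

There are two other natural counts. One compares the times that the orbits of
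$x_n$ and of $z$ spend near $z$. If $\nu$ is a right Haar measure and
$\phi_x(s)=s\cdot x$, then the time that the orbit of $x$ spends in $V$ is
$\nu(\phi_x^{-1}(V))\in[0,\infty]$. The other is the relative lower
multiplicity $M_L$ of Archbold and Spielberg \cite{AS}, applied to the
representations $\Ind\epsilon_x$ of $C_0(X)\times G$ induced from points of
$X$. Archbold and an Huef showed in \cite[Theorem~1.1]{AaH} that the three
counts agree, and our aim is to give a short proof of their result.

\begin{thm}[Archbold and an Huef]\label{thm-main}
Let $(G,X)$ be a free second-countable transformation group, and let $z$ be a
point of $X$ whose orbit is locally closed. For a sequence $(x_n)_{n\geq1}$ in
$X$ and an integer $k\geq1$, these five conditions are equivalent:
\begin{enumerate}
\item $(x_n)_n$ converges $k$-times in $X/G$ to $z$;
\item $M_L(\Ind\epsilon_z,(\Ind\epsilon_{x_n}))\geq k$;
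\item whenever $V$ is an open neighbourhood of $z$ and $\phi_z^{-1}(V)$ is
relatively compact,
\[
\liminf_n\nu(\phi_{x_n}^{-1}(V))\geq k\,\nu(\phi_z^{-1}(V));
\]
\item there is a real number $R>k-1$ such that, for all $V$ as in
\textup{(3)},
\[
\liminf_n\nu(\phi_{x_n}^{-1}(V))\geq R\,\nu(\phi_z^{-1}(V));
\]
\item $z$ has a neighbourhood base of compact sets
$W_1\supset W_2\supset\cdots$ such that
\[
\liminf_n\nu(\phi_{x_n}^{-1}(W_m))>(k-1)\,\nu(\phi_z^{-1}(W_m))
\qquad(m\geq1).
\]
\end{enumerate}
\end{thm}

The difficult implications are (2)~$\Longrightarrow$~(3) and
(5)~$\Longrightarrow$~(1). In \cite{AaH} both rest on an excision lemma
\cite[Lemma~3.2]{AaH}, which requires $G\cdot z$ to be the only limit of the
orbits $G\cdot x_n$. To reach that situation, Archbold and an Huef first show
that a bound $M$ on the ratio of the times gives
$M_L\leq\lfloor M^2\rfloor$. Finiteness of $M_L$ and the topology of the
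primitive ideal space then let them pass to an ideal in which the limit is
unique. A second trace estimate improves the bound to $\lfloor M\rfloor$, and
the case $M_L=\infty$ is handled separately. The extensions to non-commutative
coefficients \cite{AaH2}, to principal groupoids \cite{HaH} and to non-free
actions \cite{AaH3} build on this scheme.

Two changes make all of these steps unnecessary. For
(2)~$\Longrightarrow$~(3), we choose a test function on $G\times X$ whose
$L^2$-norm in the group variable is sharply bounded at \emph{every} point of
$X$. Bessel's inequality then gives the right constant at once. For
(5)~$\Longrightarrow$~(1), we choose the $k$ sequences \emph{one after
another}, rather than choosing $k$ elements together for each $n$. The
sequences already chosen carry $x_n$ towards $z$ itself, so other limit orbits
never appear and Fatou's lemma does the work of the excision lemma. In
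particular, this implication now uses no $C^*$-algebras.

Several ideas are retained from earlier work. The proof of
(1)~$\Longrightarrow$~(2) is that of \cite[Theorem~2.3]{AD} (see also
\cite[Theorem~2.1]{AaH2}). Bounding $M_L$ by the Hilbert--Schmidt norms of an
element modelled on a rank-one operator is the idea of
\cite[Theorem~3.1]{AaH}, and our use of Bessel's inequality is an elementary
instance of the lower semi-continuity in \cite[Theorem~4.3]{AS}. The diagonal
choice of group elements outside translates of large compact sets comes from
\cite[Proposition~4.1]{AaH}. Upper semi-continuity of the measure of a compact
set is a standard fact, and is used in this context in \cite[\S4]{HaH}. None
of these results is assumed below.

Notation is fixed in \S\ref{sec-prelim}. We pass from multiplicity to measure
in \S\ref{sec-measure}, and from measure to $k$-times convergence in
\S\ref{sec-top}. In \S\ref{sec-main} we complete the proof, and note that (1)
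and (2) are equivalent even if $G\cdot z$ is not locally closed.

\section{Preliminaries}\label{sec-prelim}

In what follows, $G$ and $X$ are second countable, locally compact and
Hausdorff, hence metrisable, and the action is jointly continuous. We write
$t_n\to\infty$ if $(t_n)_n$ is eventually outside each compact subset of $G$.
Fix compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $G$; every
compact subset of $G$ lies in one of them. Let $\mu$ be the left Haar measure
with $\mu(E^{-1})=\nu(E)$, and let $\Delta$ be the modular function. As usual,
$0\cdot\infty=0$.

Put $A=C_0(X)\times G$ and $\pi_x=\Ind\epsilon_x$. For $b\in C_c(G\times X)$
let $\tilde b(t,y)=\Delta(t)^{-1/2}b(t,y)$. The elements $\tilde b$ make up the
dense subalgebra $C_c(G\times X)$ of $A$, and $\pi_x$ is the representation on
$L^2(G,\nu)$ given by
\begin{equation}\label{eq-pix}
(\pi_x(\tilde b)\eta)(s)=\int_G b(sw^{-1},s\cdot x)\eta(w)\,d\nu(w).
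\end{equation}
For a free action each $\pi_x$ is irreducible \cite[Proposition~4.2]{W}, so
that condition (2) makes sense. Given a compact set $C\subset G$ with
$\nu(C)>0$, let $\omega_{x,C}$ be the state of $A$ defined by $\pi_x$ and the
unit vector $\nu(C)^{-1/2}\chi_C$. Thus
\begin{equation}\label{eq-state}
\omega_{x,C}(\tilde b)=\frac1{\nu(C)}\int_C\int_C
b(sw^{-1},s\cdot x)\,d\nu(w)\,d\nu(s).
\end{equation}

All that we need about lower multiplicity is its definition \cite{AS}. Let
$\omega$ be a pure state associated with $\pi_z$. Then
$M_L(\pi_z,(\pi_{x_n}))\geq k$ means that, for each weak$^*$-neighbourhood $N$
of $\omega$ and all sufficiently large $n$, there are orthonormal vectors
$\eta_1,\dots,\eta_k$ with
\[
\langle\pi_{x_n}(\cdot)\eta_i,\eta_i\rangle\in N\qquad(1\leq i\leq k).
\]
The choice of $\omega$ does not matter (compare \cite[Lemma~2.1]{A}): by
Kadison's transitivity theorem any other choice is $\omega(u^*\cdot u)$ for a
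unitary $u$ in the unitisation of $A$, and one replaces $\eta_i$ by
$\pi_{x_n}(u)\eta_i$.

\subsection*{Remark on hypotheses}
Local closedness of $G\cdot z$ serves only to ensure that conditions (3) and
(4) are not vacuous. This is well known (see \cite[Theorem~1]{Gli} and
\cite[Lemma~2.1]{AaH}), and we include the usual category argument.

\begin{lemma}\label{lem-baire}
If the action is free and $G\cdot z$ is locally closed, then $\phi_z^{-1}(V_0)$
is relatively compact for some open neighbourhood $V_0$ of $z$.
\end{lemma}

\begin{proof}
The space $G\cdot z$ is locally compact and is the union of the compact sets
$K_m\cdot z$. By Baire's theorem,
$\emptyset\neq U\cap G\cdot z\subset K_m\cdot z$ for some $m$ and some open
$U\subset X$. Pick $r\in G$ with $r\cdot z\in U$ and put $V_0=r^{-1}\cdot U$.
By freeness, $\phi_z^{-1}(V_0)\subset r^{-1}K_m$.
\end{proof}

\section{Multiplicity numbers and accumulation of measure}\label{sec-measure}

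We begin with the test function.

\begin{lemma}\label{lem-test}
Suppose that the action is free. Let $V$ be an open neighbourhood of $z\in X$,
let $C\subset\phi_z^{-1}(V)$ be compact and non-empty, and let $\delta>0$. Then
there exists $b\in C_c(G\times X)$ such that $b(sw^{-1},s\cdot z)=1$ for all
$s,w\in C$, and
\[
\int_G|b(t,y)|^2\,d\mu(t)\leq(\nu(C)+\delta)\chi_V(y)\qquad(y\in X).
\]
\end{lemma}

\begin{proof}
The set $E=\{(sw^{-1},s\cdot z):s,w\in C\}$ is a compact subset of $G\times V$.
Its section $E_y=\{t:(t,y)\in E\}$ is empty unless $y=s\cdot z$ for some
$s\in C$. In that case $s$ is unique by freeness, and $E_y=sC^{-1}$. Hence
$\mu(E_y)\leq\nu(C)$ for all $y\in X$.

Fix a compatible metric on $G\times X$ and put
$g=\max\{0,1-L\dist(\cdot,E)\}$, with $L$ so large that $g$ has compact support
in $G\times V$. Then $0\leq g\leq1$, and $g=1$ exactly on $E$. The functions
\[
h_j(y)=\int_G g(t,y)^{2j}\,d\mu(t)\qquad(j\geq1)
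\]
belong to $C_c(X)$ and vanish off $V$, and $h_j(y)$ decreases to $\mu(E_y)$ by
dominated convergence. So the compact sets $\{y:h_j(y)\geq\nu(C)+\delta\}$
decrease and have empty intersection. One of them is therefore empty, and for
that $j$ we take $b=g^j$.
\end{proof}

\begin{thm}\label{thm-measure}
Suppose that the action is free. Let $z\in X$, let $(x_n)_n$ be a sequence in
$X$, and let $k$ be a positive integer with $M_L(\pi_z,(\pi_{x_n}))\geq k$.
Then every open neighbourhood $V$ of $z$ satisfies
\[
\liminf_n\nu(\phi_{x_n}^{-1}(V))\geq k\,\nu(\phi_z^{-1}(V)).
\]
\end{thm}

\begin{proof}
Let $C\subset\phi_z^{-1}(V)$ be compact with $c:=\nu(C)>0$, let $0<\delta<c$,
and take $b$ from Lemma~\ref{lem-test}. By \eqref{eq-state},
$\omega_{z,C}(\tilde b)=c$. So the definition of $M_L$ provides, for each large
$n$, orthonormal vectors $\eta_1,\dots,\eta_k$ with
\[
\|\pi_{x_n}(\tilde b)\eta_i\|\geq
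|\langle\pi_{x_n}(\tilde b)\eta_i,\eta_i\rangle|>c-\delta
\qquad(1\leq i\leq k).
\]
For each $s\in G$, Bessel's inequality applied to \eqref{eq-pix} gives
\begin{align*}
\sum_{i=1}^k|(\pi_{x_n}(\tilde b)\eta_i)(s)|^2
&\leq\int_G|b(sw^{-1},s\cdot x_n)|^2\,d\nu(w)\\
&=\int_G|b(t,s\cdot x_n)|^2\,d\mu(t)
\leq(c+\delta)\chi_V(s\cdot x_n).
\end{align*}
Integrating with respect to $d\nu(s)$, we find that
\[
k(c-\delta)^2\leq(c+\delta)\,\nu(\phi_{x_n}^{-1}(V))
\]
for all large $n$. Since $\delta$ is arbitrary,
$\liminf_n\nu(\phi_{x_n}^{-1}(V))\geq k\nu(C)$. Now take the supremum over $C$
and use the inner regularity of $\nu$.
\end{proof}

\section{Accumulation of measure and strength of convergence}\label{sec-top}

The next result needs neither freeness nor any assumption on the orbits.

\begin{prop}\label{prop-top}
Let $k$ be a positive integer, let $(x_n)_n$ be a sequence in $X$, and let
$W_1\supset W_2\supset\cdots$ be a base of compact neighbourhoods of $z\in X$.
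If
\begin{equation}\label{eq-accumulate}
\liminf_n\nu(\phi_{x_n}^{-1}(W_m))>(k-1)\,\nu(K_m\cap\phi_z^{-1}(W_m))
\qquad(m\geq1),
\end{equation}
then $(x_n)_n$ converges $k$-times in $X/G$ to $z$.
\end{prop}

\begin{proof}
Let $0\leq l<k$, and suppose that we already have $l$ sequences
$(t_n^{(i)})_n$, $1\leq i\leq l$, satisfying \eqref{eq-ktimes}; for $l=0$ this
is no assumption. By induction, it suffices to add one more.

Fix $m$, and let $1\leq i\leq l$. For each $s\in G$ we have
$st_n^{(i)}\cdot x_n\to s\cdot z$, and so, as $W_m$ is closed,
$\limsup_n\chi_{W_m}(st_n^{(i)}\cdot x_n)\leq\chi_{W_m}(s\cdot z)$. By right
invariance, and Fatou's lemma for functions dominated by $\chi_{K_m}$,
\begin{align*}
\limsup_n\nu\big(K_mt_n^{(i)}\cap\phi_{x_n}^{-1}(W_m)\big)
&=\limsup_n\int_{K_m}\chi_{W_m}(st_n^{(i)}\cdot x_n)\,d\nu(s)\\
&\leq\nu(K_m\cap\phi_z^{-1}(W_m)).
\end{align*}
There are at most $k-1$ values of $i$. So by \eqref{eq-accumulate} there is an
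$n_m$ such that
\[
S_{n,m}:=\phi_{x_n}^{-1}(W_m)\setminus\bigcup_{i=1}^l K_mt_n^{(i)}
\neq\emptyset\qquad(n\geq n_m).
\]

We may assume that $n_1<n_2<\cdots$. Put $t_n^{(l+1)}=e$ for $n<n_1$. For
$n_m\leq n<n_{m+1}$ choose $t_n^{(l+1)}\in S_{n,m}$, so that
\[
t_n^{(l+1)}\cdot x_n\in W_m\quad\text{and}\quad
t_n^{(l+1)}(t_n^{(i)})^{-1}\notin K_m\quad(1\leq i\leq l).
\]
Here $m\to\infty$ as $n\to\infty$, and hence the $l+1$ sequences satisfy
\eqref{eq-ktimes}.
\end{proof}

\section{Main results}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) $\Longrightarrow$ (2). Take $t_n^{(i)}$ as in \eqref{eq-ktimes} and a
compact set $C\subset G$ with $\nu(C)>0$. For large $n$ we have
$t_n^{(j)}(t_n^{(i)})^{-1}\notin C^{-1}C$ whenever $i<j$. The $k$ sets
$Ct_n^{(i)}$ are then disjoint, so their normalised characteristic functions
are orthonormal. By \eqref{eq-state}, right invariance and dominated
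convergence, the corresponding states satisfy
\[
\omega_{x_n,\,Ct_n^{(i)}}(\tilde b)=\omega_{t_n^{(i)}\cdot x_n,\,C}(\tilde b)
\to\omega_{z,C}(\tilde b)\qquad(b\in C_c(G\times X)).
\]
States have norm one and the $\tilde b$ are dense in $A$, so each of these $k$
sequences of states is weak$^*$-convergent to $\omega_{z,C}$. This gives (2).

(2) $\Longrightarrow$ (3). Apply Theorem~\ref{thm-measure}.

(3) $\Longrightarrow$ (4). Take $R=k$.

(4) $\Longrightarrow$ (5). Let $V_0$ be as in Lemma~\ref{lem-baire} and let
$\rho$ be a compatible metric on $X$. For all small $r>0$, the closed ball of
radius $r$ about $z$ is compact and lies in $V_0$. For such $r$ the sets
$\{s:\rho(s\cdot z,z)=r\}$ are disjoint subsets of $\phi_z^{-1}(V_0)$, which
has finite measure, and so all but countably many are null. Choose such radii
$r_m\downarrow0$ for which they are null, and let $V_m$ and $W_m$ be the open
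and closed balls of radius $r_m$ about $z$. Then $\phi_z^{-1}(V_m)$ is
non-empty, open and relatively compact, and
$0<\nu(\phi_z^{-1}(V_m))=\nu(\phi_z^{-1}(W_m))<\infty$. Since
$V_m\subset W_m$, condition (4) gives
\[
\liminf_n\nu(\phi_{x_n}^{-1}(W_m))\geq R\,\nu(\phi_z^{-1}(V_m))
>(k-1)\,\nu(\phi_z^{-1}(W_m)).
\]

(5) $\Longrightarrow$ (1). The inequality in (5) implies
\eqref{eq-accumulate}, so Proposition~\ref{prop-top} applies.
\end{proof}

Since \S\ref{sec-measure} and \S\ref{sec-top} make no assumption on the orbit
of $z$, the same proof yields a little more.

\begin{cor}
Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm-main} are
equivalent for every point $z$ of a free second-countable transformation group,
whether or not $G\cdot z$ is locally closed.
\end{cor}

\begin{proof}
The proof of (1)~$\Longrightarrow$~(2) is unchanged. Assume (2), so that the
inequality of Theorem~\ref{thm-measure} holds for all open neighbourhoods of
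$z$. If one of these, say $V_0$, has $\nu(\phi_z^{-1}(V_0))<\infty$, then the
argument for (4)~$\Longrightarrow$~(5), with this $V_0$ and $R=k$, gives
\eqref{eq-accumulate}. Otherwise, for any decreasing base $(W_m)_m$ of compact
neighbourhoods of $z$, the left-hand side of \eqref{eq-accumulate} is infinite
and the right-hand side is finite. In both cases (1) follows from
Proposition~\ref{prop-top}.
\end{proof}

\end{document}
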